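\documentclass[11pt]{amsart}

\usepackage{palatino}
\usepackage{amssymb}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\PP{\mathbf{P}}
\def\OO{\mathcal{O}}
\def\I{\mathcal{I}}
\def\cB{\mathcal{B}}
\def\cN{\mathcal{N}}
\def\cS{\mathcal{S}}
\def\cT{\mathcal{T}}
\def\cY{\mathcal{Y}}
\def\Sbar{\overline{\mathcal{S}}}

\begin{document}
\title{A short proof of the unirationality of $\Sbar_9^{-}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Farkas and Verra that odd spin curves of genus $9$ have a unirational moduli space. A general such spin curve is built from a skew-symmetric $5\times 5$ matrix and six points, as a member of a pencil on an intersection of three quadrics in $\PP^5$. The proof needs neither Mukai's description of curves of genus $9$ nor moduli of nodal spin curves.
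\end{abstract}

\maketitle

\section{Introduction}

An odd spin curve of genus $g$ is a pair $[C,\vartheta]$, where $C$ is a smooth complex projective curve of genus $g$ and $\vartheta$ is a square root of $\omega_C$ with $h^0(C,\vartheta)$ odd. These pairs form an irreducible variety $\cS_g^-$ of dimension $3g-3$, which is dense in Cornalba's compactification $\Sbar_g^-$, see \cite{Mu}, \cite{Cor}. Farkas and Verra \cite{FV1} proved that the Kodaira dimension of $\Sbar_g^-$ is negative up to genus $11$ and maximal from genus $12$ on, and they found unirational parametrizations up to genus $8$. The next case is the main result of their paper \cite{FV2}, and our purpose is to give a new proof of it.

\begin{theorem}\label{thm:main}
The variety $\Sbar_9^-$ is unirational.
\end{theorem}

The argument in \cite{FV2} has three stages. Mukai's theorem \cite{M} places a general curve of genus $9$ in the Lagrangian Grassmannian in $\PP^{13}$. The theory of clusters and nodal linear sections from \cite{FV1} then reduces the problem to the unirationality of the space $\Sbar_{4,10}^-$ of $10$-pointed odd spin curves of genus $4$. Finally, that space is dominated by a fibration in rational quartics coming from the projected Veronese surface, for which a rational bisection is required.\footnote{This last stage seems to need a further argument: in \cite[Proposition 2.7]{FV2} a locus of ordered $10$-tuples is identified with a Grassmannian through a map which forgets the ordering. The present paper makes no claim about $\Sbar_{4,10}^-$.}

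We use none of these stages. Apart from the irreducibility of $\cS_9^-$ and standard tools such as the Riemann--Roch and Bertini theorems, we rely on two classical facts. A general canonical curve of genus $5$ is a complete intersection of three quadrics \cite[Chapter III]{ACGH}. Eight points of $\PP^5$ in linearly general position lie on a unique rational normal quintic \cite[Theorem 1.18]{H}.

\vskip 4pt

The construction is suggested by the following picture, which serves only as motivation. Write the divisor of a general odd spin curve $[C,\vartheta]$ of genus $9$ as $D+P$, with $\deg(D)=5$ and $\deg(P)=3$. The system $|\omega_C(-P)|$ maps $C$ to a curve of degree $13$ in $\PP^5$, lying on at least $21-18=3$ independent quadrics. Suppose these cut out a smooth $K3$ surface $S$, and let $X$ be the section of $S$ by the hyperplane $H=\langle D\rangle$. The class $C-X$ has degree $5$ and square $-2$, as does a rational normal quintic $R$. One therefore expects $C$ to move in a pencil with a reducible curve $X+R$, where
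$$C\cdot X=2D+P,\qquad R\cdot X=P+Q,\qquad 2D\sim K_X+Q,$$
for an effective divisor $Q$ of degree $2$ on the genus $5$ curve $X$.

The proof starts from $X+R$ and proceeds in three steps.
\begin{enumerate}
\item A skew-symmetric $5\times 5$ matrix defines five double points $2D\subseteq H$ which lie on six independent quadrics. Three more points $P$ select a net among them, hence a curve $X$. The divisor $Q$ is then provided by Riemann--Roch.
\item Three points of $\PP^5$ determine a quintic $R$ through $P+Q$. The quadrics defining $X$ extend uniquely to quadrics containing $R$, and these define $S$.
\item The curves $C\in |X+R|$ containing the divisor $2D+P$ of $X$ form a pencil, and $\OO_C(D+P)$ is an odd theta-characteristic.
\end{enumerate}
The result is a diagram
$$\xymatrix{
& \cY \ar[dl]_{m} \ar[dr]^{\pi} & \\
\cS_9^- & & \PP^9\times H^3\times (\PP^5)^3
}$$
in which $\pi$ is birationally a Zariski locally trivial $\PP^1$-bundle. A dimension count shows that $m$ is dominant.

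\vskip 4pt

Several ingredients have antecedents. The pencil in (3) is a \emph{theta pencil} in the sense of \cite{FV1}, and the idea of recovering a spin curve from a singular curve through its theta hyperplane section also comes from \cite{FV1}, \cite{FV2}. The singular curves used there are irreducible, and our simplification comes from using $X+R$ instead. Passing to a residual curve of lower genus on an intersection of quadrics is in the spirit of \cite{V}. Nets of quadrics through rational normal curves are used to parametrize $K3$ surfaces in \cite{FM}, among other places. The scheme $2D$ in (1) is a non-reduced analogue of a self-associated set of points, see \cite{EP}. Carasca and Robu \cite{CR} have shown, using plane sextics, that the moduli spaces of triples $(X,D,Q)$ of genus $5$ with $2D\sim K_X+Q$ are unirational. Step (1) is independent of their result and supplies the three additional points that we need.

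\section{Curves of genus $5$ and skew-symmetric matrices}

We fix coordinates $x_0,\ldots,x_5$ on $\PP^5$, the hyperplane $H:=\{x_0=0\}$, and its coordinate points $e_1,\ldots,e_5$. We regard $\PP^9$ as the projective space of skew-symmetric matrices $A=(a_{ij})_{1\leq i,j\leq 5}$.

Assume that no row of $A$ is zero. The $i$-th row is then a point $a_i\in H$ lying on the hyperplane $\{x_i=0\}$. Let $Z_A\subseteq H$ be the scheme of length $10$ whose component at $e_i$ is the length $2$ subscheme of the line $\langle e_i,a_i\rangle$. This scheme determines each row of $A$ up to a factor $\lambda_i$, and skew-symmetry forces $\lambda_i=\lambda_j$ whenever $a_{ij}\neq 0$. Hence $Z_A$ determines $A\in\PP^9$ if all entries off the diagonal are non-zero.

A quadric of $H$ through $e_1,\ldots,e_5$ has an equation $\sum_{i<j}c_{ij}x_ix_j$. Setting $c_{ji}:=c_{ij}$, it contains $Z_A$ if and only if
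\begin{equation}\label{eq:tangent}
\sum_{j\neq i}a_{ij}c_{ij}=0 \quad \mbox{ for } i=1,\ldots,5.
\end{equation}
Since $A$ is skew-symmetric, these five linear forms in the ten unknowns $c_{ij}$ add up to zero. Therefore
\begin{equation}\label{eq:six}
h^0\bigl(H,\I_{Z_A}(2)\bigr)\geq 6.
\end{equation}

\begin{definition}
Let $\cT\subseteq \PP^9\times H^3$ be the set of $t=(A,p_1,p_2,p_3)$ such that $a_{ij}\neq 0$ for all $i\neq j$, the eight points $e_i$, $p_j$ are distinct, and the quadrics of $H$ containing $Z_A\cup\{p_1,p_2,p_3\}$ form a net whose base scheme $X=X_t$ is a smooth curve.
\end{definition}

\begin{proposition}\label{prop:T}
The set $\cT$ is open and non-empty, hence irreducible of dimension $21$.
\end{proposition}

\begin{proof}
Define $\cT'\supseteq \cT$ in the same way, but asking of $A$ only that no row be zero. By (\ref{eq:six}) there are always at least three independent quadrics through $Z_A\cup\{p_1,p_2,p_3\}$, so having exactly three is an open condition. For a net, having a smooth curve as base scheme is an open condition too. Thus $\cT'$ and $\cT$ are open, and it suffices to find a point of $\cT'$.

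Read indices modulo $5$ and take $a_{i,i+1}=1$, $a_{i,i-1}=-1$, with all other entries zero. By (\ref{eq:tangent}), the space $W:=H^0(H,\I_{Z_A}(2))$ has the basis
$$x_1x_3,\quad x_2x_4,\quad x_3x_5,\quad x_4x_1,\quad x_5x_2,\quad x_1x_2+x_2x_3+x_3x_4+x_4x_5+x_5x_1.$$
The five monomials vanish exactly on the union of the lines $\langle e_i,e_{i+1}\rangle$, and on such a line the last quadric restricts to $x_ix_{i+1}$. So the only base points of $W$ are the $e_i$. In the chart $x_i=1$, the linear parts at $e_i$ of the elements of $W$ span the $3$-dimensional space $\langle x_{i+2},\,x_{i-2},\,x_{i+1}+x_{i-1}\rangle$. Three general elements of $W$ therefore meet transversally at each $e_i$, and also elsewhere by Bertini's theorem. They cut out a smooth complete intersection curve $X$.

The restriction of $W$ to $X$ has dimension $3$, so none of its non-zero elements vanishes at three general points $p_1,p_2,p_3\in X$. Then $(A,p_1,p_2,p_3)\in\cT'$.
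\end{proof}

For $t\in\cT$, the curve $X\subseteq H$ is a canonical curve of genus $5$. On it we have the divisors
$$D:=e_1+\cdots+e_5 \quad\mbox{ and }\quad P:=p_1+p_2+p_3,$$
and $Z_A=2D$ as subschemes of $X$. Since $D$ spans $H$, we have
\begin{equation}\label{eq:D}
h^0(X,K_X-D)=0,\quad\mbox{ hence }\quad h^0(X,D)=1.
\end{equation}
Restricting the quadrics in (\ref{eq:six}) to $X$ gives $h^0(X,2K_X-2D)\geq 3$. By Riemann--Roch, $h^0(X,2D-K_X)=h^0(X,2K_X-2D)-2\geq 1$. As $X$ is not hyperelliptic, there is a \emph{unique} effective divisor $Q=q_1+q_2$ such that
\begin{equation}\label{eq:Q}
2D\sim K_X+Q.
\end{equation}
By uniqueness and Grauert's theorem, $Q$ varies algebraically with $t$.

Let $\cN$ be the moduli space of smooth $3$-pointed curves of genus $5$ together with an effective divisor of degree $2$. It is irreducible of dimension $12+3+2=17$.

\begin{proposition}\label{prop:dom}
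The map $\cT\rightarrow\cN$ given by $t\mapsto [X,p_1,p_2,p_3,Q]$ is dominant. For general $t$, the divisors $Q$ and $D$ are disjoint.
\end{proposition}

\begin{proof}
Fix a point of $\cN$. By (\ref{eq:Q}) there are finitely many possibilities for $\OO_X(D)$, and so by (\ref{eq:D}) finitely many for the ordered points of $D$. A canonical embedding taking these points to $e_1,\ldots,e_5$ is unique up to the $4$-dimensional diagonal torus of $\mathrm{Aut}(H)$. The embedding determines $Z_A$ and the points $p_j\in H$, hence it determines $t$. All fibres thus have dimension at most $4=21-17$, which proves dominance.

In particular $q_1\neq q_2$ for general $t$. Suppose that $q_1\in D$. Then $2D-q_1$ is an effective divisor in $|K_X+q_2|$. This system has $q_2$ as a base point, so $q_2\in D$ as well. But then $K_X-D\sim D-Q$ is effective, contradicting (\ref{eq:D}).
\end{proof}

\section{Spin curves of genus $9$ on intersections of three quadrics}

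\subsection{$K3$ surfaces containing a rational normal quintic.} We first extend the curve $X$ to a surface.

\begin{proposition}\label{prop:lift}
Let $R\subseteq\PP^5$ be a rational normal quintic meeting $H$ in a set $E$ of five distinct points. Then the restriction map
$$H^0\bigl(\PP^5,\I_R(2)\bigr)\longrightarrow H^0\bigl(H,\I_E(2)\bigr)$$
is an isomorphism. Moreover, a general net of quadrics containing $R$ cuts out a smooth surface.
\end{proposition}

\begin{proof}
A quadric containing $H$ is a union of two hyperplanes and cannot contain $R$, so the map is injective. Its source has dimension at least $21-11=10$. Its target has dimension $10$, because five points of $R$ are linearly independent.

The ideal of $R$ is generated by quadrics. By Bertini's theorem, three general ones meet transversally away from $R$. At a point $x\in R$ the differentials of the quadrics through $R$ fill the $4$-dimensional conormal space, so the triples whose differentials at $x$ are dependent have codimension $2$. Since $\dim R=1$, a general triple has independent differentials at every point of $R$.
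\end{proof}

Consequently, if a curve $X\subseteq H$ is a complete intersection of three quadrics and contains $E$, its net lifts to a unique net of quadrics containing $R$. We write $S(X,R)$ for the base scheme of the lifted net. It meets $H$ exactly in $X$, so it is a complete intersection surface.

\begin{definition}
Let $\cB\subseteq\cT\times(\PP^5)^3$ be the set of $b=(t,r_1,r_2,r_3)$ such that:
\begin{enumerate}
\item[(i)] $Q$ is disjoint from $D$;
\item[(ii)] $p_1,p_2,p_3,q_1,q_2,r_1,r_2,r_3$ are eight points in linearly general position;
\item[(iii)] the surface $S:=S(X,R)$ is smooth, where $R$ is the rational normal quintic through these eight points.
\end{enumerate}
\end{definition}

Condition (ii) gives $R\cdot H=P+Q$, so (iii) makes sense. The curve $R$ does not depend on the order of $q_1$ and $q_2$. Hence $R$, and with it $S$, varies algebraically with $b$, and no base change is needed. In particular $\cB$ is open.

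\begin{proposition}\label{prop:B}
The set $\cB$ is non-empty, hence a rational variety of dimension $36$.
\end{proposition}

\begin{proof}
Fix a rational normal quintic $R'$ meeting $H$ in five distinct points $E=\{p_1',p_2',p_3',q_1',q_2'\}$. A general canonical curve of genus $5$ is cut out by a net of quadrics, and a projectivity takes five general points on it to $E$. So the Grassmannian of nets in $H^0(H,\I_E(2))$ dominates $\cN$, by sending a net with smooth base curve $X'$ to $[X',p_1',p_2',p_3',q_1'+q_2']$. By Proposition \ref{prop:lift}, the surface $S(X',R')$ is smooth on a dense open subset of this Grassmannian, and this subset still dominates $\cN$.

Now take $t\in\cT$ general. By Proposition \ref{prop:dom}, condition (i) holds and there is an isomorphism $X'\cong X_t$ taking $E$ to $P+Q$, for some $X'$ with $S(X',R')$ smooth. Both curves are canonical, so this isomorphism is induced by a projectivity of $H$, which we extend to $\PP^5$. The image $R$ of $R'$ satisfies $R\cdot H=P+Q$, and $S(X_t,R)$ is smooth. Any three distinct points of $R\setminus H$ complete $t$ to a point of $\cB$.
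\end{proof}

\subsection{A pencil of odd spin curves.} Fix $b\in\cB$. Then $S$ is a $K3$ surface with $\OO_S(X)=\OO_S(1)$ and
$$X^2=8,\qquad X\cdot R=5,\qquad R^2=-2.$$
Since $R$ is irreducible of negative square, $h^0(S,\OO_S(R))=1$. From $H^1(S,\OO_S)=0$, the connectedness of $R$ and Serre duality, we obtain
\begin{equation}\label{eq:van}
H^1\bigl(S,\OO_S(-R)\bigr)=H^1\bigl(S,\OO_S(R)\bigr)=0.
\end{equation}
Set $L:=\OO_S(X+R)$, so that $L^2=16$ and $L\cdot R=3$. Let $\Lambda_b\subseteq |L|$ be the linear system of curves containing the subscheme $2D+P$ of $X$.

\begin{proposition}\label{prop:pencil}
The system $\Lambda_b$ is a pencil whose general member is smooth. Every smooth member $C$ is a connected curve of genus $9$ with the following properties:
\begin{enumerate}
\item $C\subseteq\PP^5$ is embedded by the complete linear system $|\omega_C(-P)|$;
\item $\vartheta:=\OO_C(D+P)$ is a theta-characteristic with $h^0(C,\vartheta)=1$;
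\item $S$ is the intersection of the quadrics containing $C$.
\end{enumerate}
\end{proposition}

\begin{proof}
By (\ref{eq:Q}) we have $L|_X=\omega_X(P+Q)\cong\OO_X(2D+P)$. By (\ref{eq:van}) the sequence
$$0\longrightarrow H^0\bigl(S,\OO_S(R)\bigr)\longrightarrow H^0(S,L)\longrightarrow H^0\bigl(X,\OO_X(2D+P)\bigr)\longrightarrow 0$$
is exact. Hence $\Lambda_b$ is a pencil containing $X+R$, and every other member $C$ cuts out exactly $2D+P$ on $X$.

Such a curve $C$ misses $q_1\in X\cap R$, so it does not contain $R$. Since $C\cdot R=3$, it meets $R$ only at $p_1,p_2,p_3$. The base points of $\Lambda_b$ are therefore the $e_i$ and the $p_j$. The member $X+R$ is smooth at $e_i$, because $e_i\notin R$. The member $C$ is smooth at $p_j$, because it meets $X$ there with multiplicity one. By Bertini's theorem, the general member is smooth.

Let now $C$ be a smooth member. We have $h^0(\OO_C)=1+h^1(S,L^{\vee})=h^0(\OO_{X+R})=1$, so $C$ is connected. It has genus $9$ since $L^2=16$. The curves $X$ and $R$ cut out on $C$ the divisors $2D+P$ and $P$ respectively. By adjunction,
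$$\omega_C=\OO_C(X+R)=\OO_C(2D+2P)=\vartheta^{\otimes 2}\quad\mbox{ and }\quad \OO_C(1)=\omega_C(-P)=\vartheta(D).$$
The exact sequence $0\rightarrow\OO_S(-R)\rightarrow\OO_S(1)\rightarrow\OO_C(1)\rightarrow 0$ and (\ref{eq:van}) give
$$H^0\bigl(\PP^5,\OO_{\PP^5}(1)\bigr)=H^0\bigl(S,\OO_S(1)\bigr)=H^0\bigl(C,\OO_C(1)\bigr),$$
which proves (1). The sections of $\vartheta=\OO_C(1)(-D)$ are thus the linear forms vanishing at $e_1,\ldots,e_5$, that is, the multiples of $x_0$. This proves (2).

Finally, $\OO_S(2)(-C)\cong\OO_S(1)(-R)$ has no non-zero sections, since $R$ spans $\PP^5$. So every quadric containing $C$ contains $S$, which proves (3).
\end{proof}

\subsection{The parametrization of $\Sbar_9^-$.} By Grauert's theorem, the $2$-dimensional spaces $H^0(S,\I_{2D+P}\otimes L)$ form a vector bundle over $\cB$. The variety
$$\cY:=\bigl\{(b,C): b\in\cB,\ C\in\Lambda_b \mbox{ is smooth}\bigr\}$$
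is a dense open subset of its projectivization. By Proposition \ref{prop:B}, it is rational of dimension $37$. Proposition \ref{prop:pencil} provides a morphism
$$m\colon\cY\longrightarrow\cS_9^-,\qquad m(b,C):=\bigl[C,\OO_C(D+P)\bigr].$$

\begin{proof}[Proof of Theorem \ref{thm:main}]
We show that every fibre of $m$ has dimension at most $13$.

Fix $[C,\vartheta]$ in the image of $m$. As $h^0(C,\vartheta)=1$, the divisor $D+P$ is determined, and there are finitely many ways of labelling its eight points. For each labelling, an embedding by $|\omega_C(-P)|$ taking the points of $D$ to $e_1,\ldots,e_5$ is unique up to the subgroup of $PGL(6)$ fixing each $e_i$. This subgroup has dimension $35-25=10$. By Proposition \ref{prop:pencil}(1), the embedded pointed curves $(C\subseteq\PP^5,p_1,p_2,p_3)$ occurring in the fibre therefore form a family of dimension at most $10$.

By Proposition \ref{prop:pencil}(3), the embedded curve $C$ determines $S$. It then determines $X=S\cap H$, the scheme $Z_A=2D\subseteq X$, and so the point $A\in\PP^9$. It also determines $R$, the only member of $|C-X|$. All that remains to be chosen is the triple $(r_1,r_2,r_3)\in R^3$. Hence the fibre has dimension at most $10+3=13$.

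It follows that the image of $m$ has dimension at least $37-13=24$. Since $\cS_9^-$ is irreducible of dimension $24$, the rational variety $\cY$ dominates $\Sbar_9^-$.
\end{proof}

\end{document}
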